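# Positivity and Poincaré duality for the vertex algebras of toric mirror symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borisov proved that the vertex algebras of Berglund–Hübsch and Batyrev–Borisov mirror symmetry, and of his unification of the two, are of σ-model type for generic coefficients. We prove this without genericity and with only one of his two conditions on the data, and we extend positivity and finiteness beyond the Calabi–Yau case. We also prove Poincaré duality in every conformal weight. It follows that the chiral rings are Frobenius algebras with symmetric Hodge diamonds, which Borisov left open in the unified setting.

## 1. Setting and results

### 1.1. Setting

Let $M,N$ be dual lattices of rank $r\ge1$. Let $\Delta\subset M$ and $\Delta^\vee\subset N$ be finite sets, with $\Delta^\vee$ spanning $N_{\mathbb R}$. Fix *rational* vectors $\deg\in M_{\mathbb Q}$ and $\deg^\vee\in N_{\mathbb Q}$, and assume
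$$m\cdot n\ge0,\qquad m\cdot\deg^\vee=1,\qquad \deg\cdot n=1\qquad(m\in\Delta,\ n\in\Delta^\vee).$$
The *Calabi–Yau case* is the case $\deg\in M$, $\deg^\vee\in N$. Put
$$a(m)=m\cdot\deg^\vee,\quad b(n)=\deg\cdot n,\quad k=\deg\cdot\deg^\vee,\quad \hat c=r-2k.$$
Let $K$ be the cone generated by $\Delta^\vee$, with interior $K^\circ$ and dual $K^\vee$. Let $R=\mathbb C[K\cap N]$, with monomials $y^n$.

Let $\mathbb F=\bigoplus\mathbb F_{(m,n)}$ be the vertex superalgebra $\mathrm{Fock}_{M\oplus N}$ of [B3], with lattice states $e^{(m,n)}$ and fermions $\psi_m,\psi_n$. For $f:\Delta\to\mathbb C$ and $g:\Delta^\vee\to\mathbb C$, put
$$D=D_f+D_g=\sum_{m\in\Delta} f(m)(\psi_me^m)_{(0)}+\sum_{n\in\Delta^\vee} g(n)(\psi_ne^n)_{(0)},\qquad V=H(\mathbb F,D).$$
The cohomological degree is $t=a(m)+b(n)$.

The algebra $V$ has the $N=2$ structure of [B3, §5.1], whose construction does not use integrality of $\deg$ or $\deg^\vee$. Put $H_A=L_0-\frac12J_0$ and $H_B=L_0+\frac12J_0$. One says that $V$ is of *σ-model type* if $H_A,H_B$ have nonnegative integer eigenvalues and $L_0$ has finite-dimensional eigenspaces.

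We treat the two twists $X\in\{A,B\}$ together, using the following notation.

| $X$ | $(\alpha,\beta)$ | $\Lambda_X$ | charge $p$ |
|---|---|---|---|
| $A$ | $(0,\deg^\vee)$ | $\Lambda^*M_{\mathbb C}$ | $J_0$ |
| $B$ | $(\deg,0)$ | $\Lambda^*N_{\mathbb C}$ | $-J_0$ |

For a lattice point $(m,n)$ we write $\mu=m+\alpha$ and $\nu=n+\beta$. Define
$$C_X=\bigoplus\,[\mu,\nu]\otimes\Lambda_X,\qquad \mu\in K^\vee\cap(\alpha+M),\quad \nu\in K\cap(\beta+N),\quad\mu\cdot\nu=0.$$
The differential of $C_B$ is
$$\sum_{m\in\Delta} f(m)[m,0]\otimes\iota_m+\sum_{n\in\Delta^\vee} g(n)[0,n]\otimes (n\wedge).$$
Brackets act by translation, and terms with $\mu\cdot\nu>0$ are set to zero. For $C_A$, interchange wedge and contraction.

We use two hypotheses.

**(N)** The function $g$ is nondegenerate in the usual sense: the elements $\Phi_x=\sum_n g(n)(x\cdot n)y^n$, for $x\in M$, generate an ideal of finite codimension in $R$.

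**(F)** Every ray of $K^\vee$ contains a nonzero $v\in M$ such that $[\deg+v,0]\otimes1$ is a coboundary in $C_B$.

### 1.2. Previous results

For dual reflexive Gorenstein cones, Borisov [B2] proved that $V$ is of σ-model type and computed its chiral rings. He assumed that both $f$ and $g$ are *strongly* nondegenerate, an additional genericity condition.

In [B3, Theorems 6.2.1 and 7.2.2] he extended this to Berglund–Hübsch models and to unified data, in the Calabi–Yau case. The unified theorem assumes generic $f,g$ and two mutually dual Jacobian conditions. Section 8 of [B3] lists the Frobenius structure among the open problems, and notes that even the symmetry of the Hodge diamond is unproved in the unified setting.

For dual reflexive cones, [BM, B4] compute $H(C_X)$ for all nondegenerate $f,g$, but the products in [B4] still require strong nondegeneracy. Krawitz [Kr] proved the Berglund–Hübsch duality of state spaces, and Zhu [Z] computed the elliptic genus of $V$ for these models. Harder–Lee [HL] proved mirror duality of irregular Hodge numbers for Clarke pairs, and Wang [W] related those numbers to double Koszul complexes. The last two results concern dimensions, not products or higher conformal weights.

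Poincaré duality for the chiral de Rham cohomology of a smooth complete variety is due to Malikov–Schechtman [MS]. I know of no such theorem for $V$.

### 1.3. The theorem

**Theorem.** *Assume (N) and (F), and let $X\in\{A,B\}$.*

1. *The eigenvalues of $H_X$ on $V$ are nonnegative and its eigenspaces are finite-dimensional. The chiral ring $\ker H_X$ is $H(C_X)$. In the Calabi–Yau case, $V$ is therefore of σ-model type.*

2. *Suppose $(\alpha,\beta)\in M\oplus N$. Then $V$ has a nondegenerate bilinear form, invariant for the $X$-twisted conformal structure. It pairs degree $(H_X,p,t)=(h,p,q)$ with degree $(h,\hat c-p,\hat c-q)$. The ring $\ker H_X$ is a Frobenius superalgebra with trace in bidegree $(p,t)=(\hat c,\hat c)$.*

3. *Under the same integrality assumption, the dimensions of the bigraded pieces of $\ker H_X$ satisfy*
$$h_X^{p,q}=h_X^{q,p}=h_X^{\hat c-p,\hat c-q}.$$
*If $\deg^\vee\in K^\circ$, they are given by formula (7.3), which does not involve $\Delta$, $f$ or $g$.*

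*Moreover, (F) is sharp: if (N) holds and $\deg^\vee\in K^\circ$, then (F) is equivalent to $\dim H(C_B)<\infty$.*

### 1.4. Comparison with Borisov's theorems

Generic $g$ satisfy (N). The *first* condition of [B3, Definition 7.1.1] asks, on each ray of $K^\vee$, for an identity
$$[v]=\sum_{n\in\Delta^\vee}\sum_{w\in M} c_{n,w}[w]\sum_{m\in\Delta}f(m)(m\cdot n)[m]$$
in $\mathbb C[M]$. Here $c_{n,w}\neq0$ requires $w\cdot n\ge-1$ and $w\cdot n'\ge0$ for all other $n'\in\Delta^\vee$.

This condition implies (F). The element $\sum c_{n,w}[\deg+w,0]\otimes n$ lies in $C_B$. The $g$-part of the differential kills it because $n\wedge n=0$, and the $f$-part sends it to $[\deg+v,0]\otimes1$.

The theorem therefore covers the following cases.

* **Borisov's unified data, without his second condition.** That condition does not follow from the first. For example, $x_1x_2+x_2^3$ satisfies the first, while its transpose $y_1+y_1y_2^3$ violates the second.
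* **Dual reflexive Gorenstein cones with arbitrary nondegenerate $f,g$.** Nondegeneracy of $f$ gives the identity above with all $w\in K^\vee$. This removes strong nondegeneracy from the main theorems of [B2].
* **Every quasi-homogeneous isolated singularity, invertible or not, with every finite diagonal symmetry group.** Take $\Delta^\vee$ to be the coordinate basis and $g=1$. Then (N) is automatic. A suitable invariant power of each variable lies in the Jacobian ideal, and averaging over the group gives the identity above.

Interchanging $M$ and $N$ preserves $V$ and interchanges $H_A$ and $H_B$ [B3, Remark 5.1.4]. Applying part 1 in both orientations recovers Borisov's four descriptions of the chiral rings. For Berglund–Hübsch pairs it gives the mirror ring isomorphism for every group $G\subseteq\operatorname{Aut}(W)$, with no Calabi–Yau condition.

Throughout, the product is the vertex algebra product. I do not compare it with the FJRW or Hochschild products.

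## 2. Fock complexes with coefficients

Fix $X$. "Weight" means eigenvalue of $H_X$, and a superscript $h$ denotes the part of weight $h$. We recall the formulas of [B2, §§3–4] and [B3, §5.1]. On $\mathbb F_{(m,n)}$,
$$H_X=\mu\cdot\nu+(\text{oscillator level}).\tag{2.1}$$
The level is a nonnegative integer, with finite-dimensional eigenspaces. The level zero part is $\Lambda_Xe^{(m,n)}$. The operator $J_0$ equals $b(n)-a(m)$, plus the number of $M$-fermions, minus the number of $N$-fermions.

On $\mathbb F_{(m,n)}$ we also have
$$Y(e^{(m',n')},z)=(-1)^{m'\cdot n}z^{m'\cdot n+m\cdot n'}\gamma\,\mathcal E^-(z)\mathcal E^+(z).\tag{2.2}$$
Here $\gamma$ is translation by $(m',n')$, and $\mathcal E^-,\mathcal E^+$ are the usual exponentials of bosonic creation and annihilation operators.

By (2.2), the level zero vectors with $\mu\in K^\vee$, $\nu\in K$ and $\mu\cdot\nu=0$ form a subcomplex isomorphic to $C_X$, as in [B3, Proposition 6.1.1]. For $X=B$ the isomorphism is $[\mu,\nu]\otimes P\mapsto Pe^{(m,n)}$. For $X=A$, multiply this by $\exp(\pi i\,a(m))$.

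For an $N$-graded $R$-module $E$, define
$$F_m(E)=\bigoplus_{n\in N}\mathbb F_{(m,n)}\otimes E_n,\qquad F(E)=\bigoplus_{m\in M}F_m(E).$$
Thus $F(\mathbb C[N])=\mathbb F$, and $\mathcal A=F(R)$ is a vertex subalgebra.

A vector $u\in\mathbb F_{(m,n)}\subset\mathcal A$ acts on $F(E)$ through the modes $u_{(j)}\otimes y^n$. In particular $D_f$ and $D_g$ act, and
$$[D,u_{(j)}]=(Du)_{(j)},\tag{2.3}$$
and likewise for $D_g$. The differential $D_g$ preserves each $F_m(E)$. The functor $F$ is exact and commutes with direct limits. It sends maps of $R$-modules to maps commuting with all these modes.

Hypothesis (F) says in particular that $e^v\in D\mathcal A$. Since $e^w$ is a cocycle for every $w\in K^\vee\cap M$, the same then holds for all positive multiples of $v$.

The homotopies in the next two lemmas follow the method of Borisov's Key Lemma [B1, B3].

**Lemma 1.** *Assume (F). For every nonzero graded $R$-submodule $E\subset\mathbb C[N]$, the inclusion $F(E)\to\mathbb F$ is a quasi-isomorphism.*

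*Proof.* Each homogeneous element of $\mathbb C[N]/E$ is killed by a monomial. Hence each finitely generated graded submodule of $\mathbb C[N]/E$ has a finite filtration by shifts of rings $\mathbb C[\theta\cap N]$, with $\theta$ a proper face of $K$. It suffices to show that $F(E')$ is acyclic when $E'$ is killed by all $y^n$ with $v\cdot n>0$, for one of the vectors $v$ in (F).

Write $e^v=Du$ with $u\in\mathcal A$. Let $u'$ and $D'$ be the parts of $u$ and $D$ whose $N$-degrees lie in $v^\perp$. Then $D'u'=e^v$, and $D'e^{-v}=0$ by (2.2). So $w=(e^{-v})_{(-1)}u'\in\mathcal A$ satisfies $D'w=\mathbf 1$.

All $N$-degrees of $Dw-\mathbf 1$ pair positively with $v$, so this vector acts by zero on $F(E')$. By (2.3), $[D,w_{(-1)}]$ is the identity on $F(E')$. ∎

**Lemma 2.** *Assume (N). If $y^n$ acts invertibly on $E$ for some $n\in\Delta^\vee$, then $(F_m(E),D_g)$ is acyclic for every $m$.*

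*Proof.* For large $l$ we have $y^{ln}=\sum_iP_i\Phi_{x_i}$, where $(x_i)$ is a basis of $M$ and $P_i\in R$. Identify each monomial $y^{n'}$ with $e^{n'}$, and put $u=\sum_i\psi_{x_i}P_iy^{-ln}$. Then $D_gu=\mathbf 1$ by (2.2). Since $E$ is a module over $R[y^{-n}]$, the mode $u_{(-1)}$ acts on $F_m(E)$, and it is a contracting homotopy. ∎

## 3. Weights of local cohomology

Put $R_\beta=\mathbb C[(K-\beta)\cap N]$. By Lemma 1, $V=H(F(R_\beta))$.

The weight (2.1) is unbounded below on this complex. To control it, we replace $R_\beta$ by a local cohomology complex chosen separately for each $m$. The estimate that results is a toric analogue of the one in Teleman's quantization theorem [T]. Its proof is modelled on the convexity proof of Demazure vanishing.

For $I\subseteq\Delta^\vee$, let
$$\check C_I=\Big(R_\beta\to\bigoplus_{n\in I}R_\beta[y^{-n}]\to\cdots\Big)$$
be the extended Čech complex, with cohomology modules $H^i_I$. By Lemma 2, the projection from the total complex of $F_m(\check C_I)$ to $(F_m(R_\beta),D_g)$ is a quasi-isomorphism. This gives a spectral sequence with finitely many rows,
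$$H\big(F_m(H_I^i),D_g\big)\ \Longrightarrow\ \mathcal H_m:=H\big(F_m(R_\beta),D_g\big).\tag{3.1}$$

For $\nu\in N_{\mathbb R}$, let $\check C_I(\nu)$ be the complex with the Čech differential whose basis consists of the subsets $S\subseteq I$ with $\nu\in K-\operatorname{cone}(S)$. The degree $n$ part of $\check C_I$ is $\check C_I(n+\beta)$. Define
$$\Sigma_I=\{\nu:\check C_I(\nu)\text{ is not acyclic}\},\qquad I(\mu)=\{n\in\Delta^\vee:\mu\cdot n<0\},$$
$$P_I=\{\xi\in M_{\mathbb R}:\ \xi\cdot n\le0\text{ for }n\in I,\ \ \xi\cdot n\ge0\text{ for }n\in\Delta^\vee\setminus I\}.$$

**Lemma 3.** *Let $I=I(\mu)$, $\nu\in\Sigma_I$ and $\xi\in P_I$. Then $\xi\cdot\nu\ge0$, with strict inequality if $\xi\notin K^\vee$.*

*Proof.* If $I=\emptyset$, then $\Sigma_I=K$ and $P_I=K^\vee$, and the claim is clear. So let $I\ne\emptyset$.

Suppose $\xi\in P_I\setminus K^\vee$ and $\xi\cdot\nu\le0$. We show that $\check C_I(\nu)$ is acyclic. Consider the polyhedron $U=\{\rho\in K^\vee:\rho\cdot\nu\le-1\}$ and its faces $U_n=U\cap n^\perp$ for $n\in I$. By duality of cones, $\nu\notin K-\operatorname{cone}(S)$ exactly when $U\cap S^\perp\neq\emptyset$.

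If $U$ is empty, $\check C_I(\nu)$ is the augmented cochain complex of the simplex on $I$, which is acyclic. Otherwise it is the kernel of the restriction from that complex to the augmented cochain complex of the nerve of $(U_n)_{n\in I}$. By the nerve theorem, it suffices to show that $\bigcup_{n\in I}U_n$ is contractible.

The set $I'=I(\xi)$ is a nonempty subset of $I$. Define
$$s(\rho)=\min_{n\in I'}\frac{\rho\cdot n}{-\xi\cdot n}.$$
The homotopy $\rho\mapsto\rho+\tau s(\rho)\xi$, for $0\le\tau\le1$, stays in $U$ because $\xi\cdot\nu\le0$. It ends in $\bigcup_{I'}U_n$ and fixes that set pointwise. It also preserves $U_n$ for $n\in I\setminus I'$, since $\xi\cdot n=0$ for these $n$. So $\bigcup_{I'}U_n$ is a deformation retract both of the convex set $U$ and of $\bigcup_IU_n$. This proves the strict inequality.

For arbitrary $\xi\in P_I$, apply the strict inequality to $\xi+\eta\mu\in P_I\setminus K^\vee$ and let $\eta\to0^+$. ∎

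For $v\in K^\vee\cap M$ with $v\cdot\beta\in\mathbb Z$, let $T_v=(e^v)_{(v\cdot\beta-1)}$ be the weight-preserving mode of $e^v$. These operators commute with each other and with $D_f$ and $D_g$.

**Proposition 4.** *Assume (N).*

*(a) There is $\varepsilon>0$ such that $\mathcal H^h_m\ne0$ implies $h\ge0$ and $h\ge-\varepsilon\,\mu\cdot n$ for all $n\in\Delta^\vee$.*

*(b) Each $\mathcal H_m^h$ is finite-dimensional.*

*(c) Let $l>h\ge0$. Suppose $(\mu-lv)\cdot n\ge0$ for all $n\in\Delta^\vee$ with $v\cdot n>0$. Then $T_v:\mathcal H_m^h\to\mathcal H_{m+v}^h$ is bijective.*

*Proof.* (a) Choose finitely many lattice generators of each cone $P_I$, and an integer $d>0$ with $d\beta\in N$. Choose $\varepsilon>0$ so that $-\varepsilon\,\xi\cdot n\le1/d$ for all these generators $\xi$ and all $n\in\Delta^\vee$.

Let $I=I(\mu)$ and $\nu\in\Sigma_I\cap(\beta+N)$. For a generator $\xi$ of $P_I$, Lemma 3 gives $\xi\cdot\nu\ge0$, and $\xi\cdot\nu\ge1/d$ if $\xi\notin K^\vee$. In either case $\xi\cdot\nu\ge-\varepsilon\,\xi\cdot n$ for all $n\in\Delta^\vee$. Since $\mu\in P_I$, linearity gives $\mu\cdot\nu\ge0$ and $\mu\cdot\nu\ge-\varepsilon\,\mu\cdot n$. Now apply (2.1) and (3.1).

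(b) On $F_m(R_\beta)^h$ the degree $b$ is discrete and bounded below, and each of its eigenspaces is finite-dimensional. Apply Lemma 3 with $I=\Delta^\vee=I(-\deg)$ and $\xi=-\deg$. It gives $b(\nu)<0$ on $\Sigma_I$. By (3.1), the degrees occurring in $\mathcal H_m$ are also bounded above.

(c) The points $\mu-lv$, $\mu$ and $\mu+v$ determine the same set $I$, and $v\in P_I$. Let $\nu=n+\beta\in\Sigma_I$. Lemma 3 gives $(\mu-lv)\cdot\nu\ge0$ and $v\cdot\nu\in\mathbb Z_{\ge0}$.

If $v\cdot\nu\ge1$, then $\mu\cdot\nu\ge l>h$. Both $\mathbb F^h_{(m,n)}$ and $\mathbb F^h_{(m+v,n)}$ are then zero.

If $v\cdot\nu=0$, then by (2.2), $T_v$ is $\pm\gamma$ times the constant term of $\mathcal E^-(z)\mathcal E^+(z)$. This constant term is the identity plus an operator that strictly lowers the polynomial degree in the bosonic $N$-oscillators. So $T_v:\mathbb F^h_{(m,n)}\to\mathbb F^h_{(m+v,n)}$ is bijective.

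Thus $T_v$ is an isomorphism of complexes $F_m(H^i_I)^h\to F_{m+v}(H_I^i)^h$ for every $i$. The claim follows by naturality of (3.1). ∎

## 4. A completion

Duality will require certain infinite sums. Let $Y=\bigoplus_{m\in M}Y_m$ be a complex graded by $(H_X,p,t)$, with differential $D_0+D_f$. Assume that $D_0$ preserves $m$ and that $D_f$ shifts $m$ by elements of $\Delta$.

In each tridegree, let $\widehat Y$ consist of the formal sums $\sum_m x_m$, with $x_m\in Y_m$, on whose support $a(m)$ is bounded below. Write $\widehat F(E)$ for the completion of $F(E)$. The functor $\widehat F$ is exact, and the modes of $\mathcal A$ act on $\widehat F(E)$, satisfying (2.3).

**Lemma 5.** *(a) If $H(Y,D_0)=0$, then $\widehat Y$ is acyclic.*

*(b) Suppose that $a$ is bounded above on $Y$ in each degree $t$, and that $H(Y,D_0)$ is finite-dimensional. Then $\dim H(Y)\le\dim H(Y,D_0)$, and $Y\to\widehat Y$ is a quasi-isomorphism.*

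*Proof.* (a) The component of a cocycle with lowest $a$ is $D_0$-closed, hence $D_0$-exact. Subtracting the full coboundary of a primitive raises the lowest value of $a$. Repeat this step. Since $a(M)$ is discrete, the primitives sum to an element of $\widehat Y$.

(b) Filter $Y$ and $\widehat Y$ by the conditions $a\ge a_0$. In each degree these filtrations are exhaustive and eventually zero, so both spectral sequences converge. In a fixed tridegree, their first pages are the direct sum and the direct product of the spaces $H(Y_m,D_0)$ with $a(m)=a_0$. Only finitely many of these spaces are nonzero, so the first pages agree. ∎

The boundedness assumption in (b) holds for $F(R_\beta)$, because $b$ is bounded below there.

## 5. Positivity and finiteness

**Proposition 6.** *Assume (N) and (F). For each $h$, the complex $Y=F(R_\beta)^h$ has finite-dimensional cohomology, and $Y\to\widehat Y$ is a quasi-isomorphism. If $h<0$, then $Y$ is acyclic.*

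*Proof.* For $h<0$, use Proposition 4(a) and Lemma 5(b). Let $h\ge0$.

Choose nonzero lattice points $v_1,\dots,v_s$, one on each ray of $K^\vee$, with $e^{v_i}\in D\mathcal A$ and $v_i\cdot\beta\in\mathbb Z$. By (2.3), the operators $T_i=T_{v_i}$ are null-homotopic on $Y$ and on $\widehat Y/Y$. Form the Koszul complex
$$\mathcal K=Y\otimes\Lambda(\eta_1,\dots,\eta_s),\qquad D_0=D_g+\sum_iT_i\,\partial/\partial\eta_i,$$
with total differential $D_0+D_f$. Give the odd variable $\eta_i$ the $M$-degree, weight and charge of $T_i$, and cohomological degree $a(v_i)-1$. Then $D_0$ preserves $m$, and $a$ is bounded above in each degree $t$.

*Step 1: $H(\mathcal K,D_0)$ is finite-dimensional.* The complex $\mathcal K_m$ is a finite iterated extension of the complexes $Y_{m-v_S}$, where $S\subseteq\{1,\dots,s\}$ and $v_S=\sum_{i\in S}v_i$. Its cohomology is finite-dimensional by Proposition 4(b).

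Put $c=h/\varepsilon$. By Proposition 4(a), $\mathcal K_m$ is acyclic unless $\mu+c\deg\in K^\vee$. In that case write $\mu+c\deg=\sum c_iv_i$ with $c_i\ge0$, and fix $l>h$. For $n\in\Delta^\vee$,
$$(\mu-v_S-lv_i)\cdot n\ \ge\ -c+(c_i-l)\,v_i\cdot n-v_S\cdot n.$$
If $c_i$ exceeds a constant independent of $m$, the right side is nonnegative for all $S$ and all $n$ with $v_i\cdot n>0$. By Proposition 4(c), the maps $T_i:Y_{m-v_S}\to Y_{m-v_S+v_i}$ with $i\in S$ are then quasi-isomorphisms. Since $\mathcal K_m$ is an iterated extension of their cones, it is acyclic. Only finitely many $m$ have all $c_i$ below this constant, which proves Step 1.

*Step 2: removing the Koszul variables.* By Lemma 5(b), $H(\mathcal K)$ is finite-dimensional and $\widehat{\mathcal K}/\mathcal K$ is acyclic. The latter complex is the Koszul complex of $\widehat Y/Y$.

For $Z=Y$ or $Z=\widehat Y/Y$, let $Z_j$ be the Koszul complex of $T_1,\dots,T_j$ on $Z$. Since $Z_{j-1}$ has a finite filtration by copies of $Z$, some power of $T_j$ vanishes on $H(Z_{j-1})$. Since $Z_j$ is the cone of $T_j$, the kernel of $T_j$ on $H(Z_{j-1})$ is a quotient of $H(Z_j)$.

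If a nilpotent operator has finite-dimensional kernel, its domain is finite-dimensional. If it has zero kernel, its domain is zero. Descending induction on $j$ now shows that $H(Y)$ is finite-dimensional and that $H(\widehat Y/Y)=0$. ∎

**Proof of part 1.** Lemma 1 and Proposition 6 give positivity and finiteness. By (2.1), the subcomplex of $F(R_\beta)^0$ on which $\mu\in K^\vee$ is exactly $C_X$. The quotient is $D_g$-acyclic by Proposition 4(a), hence acyclic by Lemma 5(b). So $\ker H_X=H(C_X)$.

Since there are no negative weights, $xy=x_{(-1)}y$ is an associative supercommutative product on $\ker H_X$, as in [B2, §2]. In the Calabi–Yau case the weights (2.1) are integers, and $L_0=\frac12(H_A+H_B)$ has finite-dimensional eigenspaces. ∎

**Proof of sharpness.** One implication is part 1. Conversely, suppose $\deg^\vee\in K^\circ$ and $\dim H(C_B)<\infty$. For nonzero $v\in K^\vee\cap M$, the cocycle $[\deg+lv,0]\otimes1$ has degree $l\,a(v)$, which tends to infinity with $l$. It is therefore exact for large $l$. ∎

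## 6. Poincaré duality

Assume $\lambda=(\alpha,\beta)\in M\oplus N$, so that all weights are integers. Let $L^X_j$ be the modes of the twisted Virasoro field $L\pm\frac12\partial J$, with the sign chosen so that $L^X_0=H_X$. A bilinear form is *invariant* if
$$\langle Y(u,z)x,y\rangle=\pm\big\langle x,\,Y\big(e^{zL_1^X}(-z^{-2})^{H_X}u,z^{-1}\big)y\big\rangle,\tag{6.1}$$
where the sign is the Koszul sign determined by parities.

**Lemma 7.** *The algebra $\mathbb F$ has an invariant form. It pairs the part of $\mathbb F_{(m,n)}$ of weight $h$ and charge $p$ perfectly with the part of $\mathbb F_{-(m,n)-2\lambda}$ of weight $h$ and charge $\hat c-p$, and trivially with all other parts. The adjoint of $D$ is $\pm D$.*

*Proof.* Each $\mathbb F_{(m,n)}$ has finite-dimensional weight spaces, with weights bounded below. So (6.1) makes the graded dual $\mathbb F'$ into an $\mathbb F$-module, the contragredient module [FHL, §5.2].

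The weight zero part of $\mathbb F_{-2\lambda}$ is $\Lambda_Xe^{-2\lambda}$. Let $\tau\in\mathbb F'$ extract the coefficient of its top exterior power, which has charge $r-2k=\hat c$.

For a boson $x\in(M\oplus N)_{\mathbb C}$ we have $L^X_1x_{-1}\mathbf 1=2(\lambda,x)\mathbf 1$. Hence the adjoint of $x_j$ is $-x_{-j}-2\delta_{j,0}(\lambda,x)$. For fermionic modes indexed by weight, the adjoint of $\psi_j$ is $\pm\psi_{-j}$. It follows that every bosonic or fermionic mode that kills the vacuum also kills $\tau$. Therefore $L^X_{-1}\tau=0$, and $u\mapsto u_{(-1)}\tau$ is a module map $\mathbb F\to\mathbb F'$ [L].

This map is injective because $\mathbb F$ is simple, and it has the stated degrees. The paired spaces have equal dimensions, since $(\mu,\nu)\mapsto(-\mu,-\nu)$ preserves (2.1) and the exterior algebra $\Lambda_X$ is self-dual. So the pairing is perfect.

Finally, each summand $\psi_me^m$ or $\psi_ne^n$ defining $D$ has weight one. It is killed by $L_1^X$, because by (2.1) there is no weight zero vector with the same lattice degree and charge. By (6.1), its residue is adjoint to itself up to the usual sign. ∎

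**Proof of part 2.** Consider the submodule $E^+=\mathbb C[(K^\circ-\beta)\cap N]$ and the quotient module $E^-=\mathbb C[(-K^\circ-\beta)\cap N]$ of $\mathbb C[N]$.

On $E^-$ the degree $b$ is bounded above, so in a fixed degree $t$ the function $a$ is automatically bounded below. For fixed $m$ and $t$, only finitely many $n$ occur. Thus in each tridegree, $\widehat F(E^-)$ is the full product over $(m,n)$.

Lemma 7 therefore identifies $\widehat F(E^-)$ in tridegree $(h,p,t)$ with the full linear dual of $F(E^+)$ in tridegree $(h,\hat c-p,-2k-t)$. This identification is compatible with $D$ and satisfies (6.1) for $u\in\mathcal A$. By Lemma 1,
$$H\big(\widehat F(E^-)\big)^{h,p,t}\cong\big(V^{h,\hat c-p,-2k-t}\big)^*.\tag{6.2}$$

By the theorems of Hochster and Danilov–Stanley, $R$ is Cohen–Macaulay with canonical module $\mathbb C[K^\circ\cap N]$ [BH, §6.3]. Take $I=\Delta^\vee$, so that $\check C_I$ computes local cohomology at the homogeneous maximal ideal. Since $\beta\in N$, graded local duality shows that the only cohomology of $\check C_I$ is $E^-$, in degree $r$. Truncation gives a zigzag of quasi-isomorphisms of bounded complexes of graded $R$-modules between $\check C_I$ and $E^-[-r]$.

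We obtain quasi-isomorphisms
$$\mathbb F\longleftarrow F(R_\beta)\longrightarrow\widehat F(R_\beta)\longleftarrow\widehat F(\check C_I)\ \simeq\ \widehat F(E^-)[-r].$$
The first comes from Lemma 1 and the second from Proposition 6. The third comes from Lemmas 2 and 5(a), applied to each localization in $\check C_I$. The last comes from exactness of $\widehat F$.

All these maps are maps of differential graded $\mathcal A$-modules, and $H(\mathcal A)=V$ by Lemma 1. Combining them with (6.2) gives
$$V^{h,p,t}\cong\big(V^{h,\hat c-p,\,r-2k-t}\big)^*,$$
and the resulting form satisfies (6.1) for all $u\in V$.

If $u\in V$ has weight zero, then $L^X_1u=0$ by part 1. The constant term of (6.1) with $x=\mathbf 1$ gives $\langle u,y\rangle=\pm\langle\mathbf 1,uy\rangle$ for $y\in\ker H_X$. Thus $\langle\mathbf 1,\cdot\rangle$ is a Frobenius trace on $\ker H_X$. ∎

## 7. Hodge symmetry

Continue to assume $(\alpha,\beta)\in M\oplus N$. Let $C$ be defined like $C_B$, but with $\mu\in M$ and $\nu\in N$. Give $[\mu,\nu]\otimes P$ the bidegree
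$$p=a(\mu)-b(\nu)+|P|-k,\qquad q=a(\mu)+b(\nu)-k,$$
where $|P|$ is the exterior degree. Put $h^{p,q}=\dim H(C)^{p,q}$.

If $X=B$, then $C=C_B$ and $h_B^{p,q}=h^{p,q}$. If $X=A$, contraction with a volume form identifies $C_A$ with $C$, and $h_A^{p,q}=h^{\hat c-p,q}$. In both cases, parts 1 and 2 show that $H(C)$ is finite-dimensional and that $h^{p,q}=h^{\hat c-p,\hat c-q}$. In particular,
$$\sum_{p,q}(p-q)\,h^{p,q}=0.\tag{7.1}$$
For the symmetries in part 3, it remains to prove $h^{p,q}=h^{q,p}$.

### Decomposition along the faces of $K$

We use sheaves on fans, following [BM, B4]. For a face $\sigma$ of $K$, let $\mathcal O(\sigma)$ be the ring of polynomial functions on its span, with linear functions in degree one. The maps $x\mapsto\Phi_x|_\sigma$ make $\sigma\mapsto\mathbb C[\sigma\cap N]$ a flabby sheaf of graded $\mathcal O$-modules. Each stalk is finite over $\mathcal O(\sigma)$ by (N), and is Cohen–Macaulay of dimension $\dim\sigma$, so it is free.

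We need two facts from [BBFK, BL, Ka].

* A flabby sheaf of finitely generated free graded $\mathcal O$-modules is a direct sum of shifts of the minimal sheaves $\mathcal L_\theta$, indexed by the faces $\theta$.
* The module $\mathcal L_\theta(\sigma)$ is zero unless $\theta\subseteq\sigma$. Its generators are counted by Stanley's $g$-polynomial $G_{\theta,\sigma}(s)$ of the cone $\sigma/\theta$. We have $G_{\theta,\theta}=1$, and $G_{\theta,\sigma}$ has degree less than $\frac12(\dim\sigma-\dim\theta)$ when $\sigma\ne\theta$. Also
$$s^{\dim\sigma-\dim\theta}G_{\theta,\sigma}(s^{-1})=\sum_{\theta\subseteq\tau\subseteq\sigma}(s-1)^{\dim\sigma-\dim\tau}G_{\theta,\tau}(s).$$

Applying the first fact to each class of $b$ modulo $\mathbb Z$, write our sheaf as $\bigoplus_\theta W_\theta\otimes\mathcal L_\theta$. Let $\ell_\theta(s)$ be the Hilbert series of the finite-dimensional graded space $W_\theta$. These series are determined recursively by
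$$h^*_\sigma(s):=(1-s)^{\dim\sigma}\sum_{n\in\sigma\cap N}s^{b(n)}=\sum_{\theta\subseteq\sigma}\ell_\theta(s)G_{\theta,\sigma}(s).$$
They satisfy
$$\ell_\theta(s)=s^{\dim\theta}\ell_\theta(s^{-1}).\tag{7.2}$$

We recall Stanley's proof of (7.2) [S], which also allows fractional exponents. Reciprocity for rational cones and inclusion–exclusion give
$$s^{\dim\sigma}h^*_\sigma(s^{-1})=\sum_{\tau\subseteq\sigma}(s-1)^{\dim\sigma-\dim\tau}h^*_\tau(s).$$
Substituting the two recursions yields
$$\sum_{\theta\subseteq\sigma}\big(s^{\dim\theta}\ell_\theta(s^{-1})-\ell_\theta(s)\big)\,s^{\dim\sigma-\dim\theta}G_{\theta,\sigma}(s^{-1})=0.$$
Induction on $\sigma$ gives (7.2).

The differential of $C$ uses only the $\mathcal O$-module structure and the restriction maps of the sheaf. Therefore
$$C=\bigoplus_\theta W_\theta\otimes C_\theta,\qquad C_\theta=\bigoplus_{\mu\in K^\vee\cap M}[\mu]\otimes\mathcal L_\theta(K\cap\mu^\perp)\otimes\Lambda^*N_{\mathbb C}.$$

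### Duality forces concentration in one degree

Let $j\ge0$ denote the internal degree of $\mathcal L_\theta$. Grade $C_\theta$ by
$$c=a(\mu)+j,\qquad \delta=|P|-2j-\dim\theta.$$
The differential has $(c,\delta)$-degree $(1,-1)$.

Fix $\mu$ and put $\sigma=K\cap\mu^\perp$. On this summand, the $g$-part of the differential is the Koszul differential of a free $\mathcal O(\sigma)$-module. Its cohomology is
$$\big(\mathcal L_\theta(\sigma)\otimes_{\mathcal O(\sigma)}\mathbb C\big)\otimes\Lambda^{\dim\sigma}(\mathbb C\sigma)\otimes\Lambda^*(N_{\mathbb C}/\mathbb C\sigma).\tag{$*$}$$
On this space, $\delta\ge\dim\sigma-\dim\theta-2j\ge0$. The spectral sequence of the filtration by $a$ converges, as in Lemma 5(b). Hence $\delta\ge0$ on $H(C_\theta)$.

A class in $W_\theta^{\,i}\otimes H(C_\theta)^{c,\delta}$ has
$$q=c+i-k,\qquad p-q=(\dim\theta-2i)+\delta.$$
Sum $p-q$ over a homogeneous basis of $H(C)$. The terms $\dim\theta-2i$ cancel by (7.2), and the total is zero by (7.1). So the nonnegative numbers $\delta$ sum to zero. Therefore $H(C_\theta)$ is concentrated in $\delta=0$ whenever $W_\theta\ne0$.

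Every class in this basis now has bidegree
$$(p,q)=(c-k+\dim\theta-i,\ \ c-k+i).$$
The symmetry $i\mapsto\dim\theta-i$ of (7.2) interchanges $p$ and $q$. Thus $h^{p,q}=h^{q,p}$.

### The Hodge numbers

Suppose $\deg^\vee\in K^\circ$. The differential of $C_\theta$ preserves $c+\delta$. For each value of $c+\delta$, the sum over $\mu$ of the spaces $(*)$ is finite-dimensional. When $W_\theta\neq0$, we may therefore compute the Hilbert series of $H(C_\theta)$ as an Euler characteristic, with signs $(-1)^\delta$. It equals
$$Q_\theta(s)=\sum_{\sigma\supseteq\theta}(-s)^{\dim\sigma-\dim\theta}\,G_{\theta,\sigma}(s^{-1})\,(1-s)^{r-\dim\sigma}\sum_{\mu\in M\cap\operatorname{relint}(K^\vee\cap\sigma^\perp)}s^{a(\mu)}.$$
Consequently
$$\sum_{p,q}h^{p,q}z_1^pz_2^q=(z_1z_2)^{-k}\sum_{\theta\subseteq K}z_1^{\dim\theta}\,\ell_\theta(z_2/z_1)\,Q_\theta(z_1z_2).\tag{7.3}$$
This completes the proof of the theorem. ∎
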